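# A short proof that Keisler's order is not linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof in ZFC that Keisler's order is not linear. The same argument gives continuum many pairwise incomparable theories. The theories are random graphs equipped with infinitely many proper colourings. A single ultrafilter construction serves for both directions of incomparability, and the obstruction to saturation is the identity $\prod_{g<m\le G}(1-1/m)=g/G$.

## 1. Introduction

A filter on a set $I$ of infinite size $\lambda$ is *regular* if it contains $\lambda$ sets such that each $i\in I$ lies in only finitely many of them. For complete countable theories, Keisler [2] defined $T\trianglelefteq T'$ to mean the following. For every infinite $\lambda$, every regular ultrafilter $U$ on a set $I$ of size $\lambda$, and all $M\models T$ and $M'\models T'$, if $(M')^I/U$ is $\lambda^+$-saturated then so is $M^I/U$.

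**Theorem 1 (ZFC).** *Keisler's order is not linear. In fact, there are $2^{\aleph_0}$ pairwise incomparable complete countable theories.*

**Previous results.** Ulrich [13] proved non-linearity assuming a supercompact cardinal, a result obtained independently by Malliaris and Shelah. Ulrich's proof compares Casanovas's non-low theory with the generic clique-free hypergraphs. It rests on separation of variables [5], optimal ultrafilters [6], and the analysis of these hypergraphs by set mappings [7].

Malliaris and Shelah [8] removed the large cardinal by applying this machinery to a new theory. In [9] they showed that $\mathcal P(\omega)/\mathrm{fin}$ embeds into the order, using separation of variables and theories built from sequences of sparse finite random graphs. Further incomparable pairs appear in [10].

**What is new.** The statement of Theorem 1 is thus due to Malliaris and Shelah, and it contains Ulrich's non-linearity theorem. Our contribution is a much shorter proof, with simpler witnesses in place of the theories used in those papers.

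We use no earlier result about Keisler's order. In particular, we need no separation of variables, good or optimal filters, multiplicative refinements, Boolean completions, $\Delta$-systems or free set theorems. The outside tools are Łoś's theorem, Zorn's lemma, the back-and-forth test for quantifier elimination, and the Baire category theorem.

Two devices make this possible. We realize types directly, inside small subalgebras of one fixed Boolean algebra. We also maintain an invariant, $(\star)$ below, that concerns finitely many elements at a time, so limit stages require no work.

**Borrowed ideas.** From [9] we take the plan of placing finite constraints at widely separated scales, and of preserving a quantitative chain condition while the ultrafilter is built. Independent families of functions come from Engelking and Karłowicz [1]. Their use in building ultrafilters is due to Kunen [4], and maximal filters preserving independence appear in Shelah [12, Chapter VI]. The invariant $(\star)$ is related to Kelley's intersection numbers [3]. Similar uses of separated scales occur in work on cardinal invariants, such as [11].

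Throughout, $\mathbb N=\{1,2,\dots\}$, and all random objects are discrete.

## 2. The theories

Let $A\subseteq\{3,4,\dots\}$. An *$A$-graph* is a graph with edge relation $R$ together with, for each $m\in A$, a proper vertex colouring $\chi_m$ with colours $0,\dots,m-1$. The language consists of $R$ and unary predicates written $\chi_m(x)=j$.

Let $T_A$ be the theory of $A$-graphs satisfying the following first-order scheme for every $k\in\mathbb N$.

> $(E_k)$ Let $W\subseteq V$ be finite sets of vertices with $|W|\le k$. For each $m\in A$ with $m\le k$, let $\gamma_m<m$ be a colour that $\chi_m$ does not take on $W$. Then there is a vertex $x\notin V$, with $\chi_m(x)=\gamma_m$ for these $m$, whose set of neighbours in $V$ is $W$.

Such a vertex can be added to any $A$-graph, because for $m>k$ some colour is unused by $\chi_m$ on $W$. So every $A$-graph extends to a model of $T_A$, and $T_A$ has a countable model.

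The theory $T_A$ is complete and eliminates quantifiers. Indeed, take an isomorphism $V\to V'$ between finite, possibly empty, subsets of two $\aleph_0$-saturated models, and a vertex $y\notin V$ of the first model. For each $k>|V|$, the scheme $(E_k)$ gives $x\notin V'$ that matches $y$ in its adjacencies and in its colours for $m\le k$. By saturation, one $x$ works for all $k$. So these isomorphisms form a back-and-forth system.

A *basic formula* $\varphi(x)$ is a Boolean combination of formulas $\chi_m(x)=j$ and $R(x,v)$, where $v$ is a parameter. Its *weight* $|\varphi|$ is obtained by counting $m$ for each occurrence of $\chi_m$ and $1$ for each occurrence of $R$. The empty conjunction $\top$ is basic and has weight $0$. By $(E_k)$ for large $k$, a satisfiable basic formula has solutions outside any given finite set.

Put
$$\varepsilon_A(k)=\frac12\prod_{m\in A,\ m\le k}\frac1m .$$

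**Lemma 2.** *Let $\varphi_1,\dots,\varphi_t$ be basic formulas over $M\models T_A$, each satisfiable, with $\sum_j|\varphi_j|\le k$. Then there is a random vertex $x\in M$ such that $\Pr(M\models\varphi_j(x))\ge\varepsilon_A(k)^{|\varphi_j|}$ for every $j$.*

*Proof.* Let $V$ be the set of all parameters in these formulas, so $|V|\le k$. Choose, uniformly and independently, a subset $W_0\subseteq V$ and colours $\gamma_m<m$ for $m\in A$, $m\le k$. Let $W$ consist of those $w\in W_0$ with $\chi_m(w)\ne\gamma_m$ for all these $m$. Let $x$ be given by $(E_k)$.

Fix $j$ and a solution $y$ of $\varphi_j$. If $|\varphi_j|=0$, every vertex is a solution. Otherwise, with probability at least
$$2^{-|\varphi_j|}\prod_{m\in A,\ m\le k}\frac1m\ \ge\ \varepsilon_A(k)^{|\varphi_j|},$$
each $\gamma_m$ equals $\chi_m(y)$, and the parameters of $\varphi_j$ in $W_0$ are exactly those adjacent to $y$. In that event these parameters all lie in $W$, since the colourings are proper. So $x$ and $y$ agree on every atomic formula in $\varphi_j$. ∎

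## 3. Proof of the theorem

The following proposition, proved in Section 4, says that $T_A$ can be saturated by an ultrafilter that inherits the bound of Lemma 2.

**Proposition 3.** *Let $M\models T_A$ be countable and let $\lambda$ be infinite. There are a regular ultrafilter $U$ on a set $I$ of size $\lambda$, and functions $\ell:I\to\mathbb N$ and $\rho:U\to\mathbb N$, such that:*

*(a) $M^I/U$ is $\lambda^+$-saturated.*

*(b) $\{i:\ell(i)>k\}\in U$ for every $k$.*

*(c) If $X_1,\dots,X_t\in U$ and $\rho(X_j)=r$ for all $j$, then some $i$ with $\ell(i)\le r$ lies in $X_j$ for at least a fraction $\varepsilon_A(rt)^r$ of the indices $j$.*

*Proof of Theorem 1.* Let $g_0=2$ and $g_{n+1}=(g_n!)^{g_n}$. For a set $S$ of nonnegative even numbers, let $A(S)$ be the union of the integer intervals $(g_n,g_{n+1}]$ for $n\in S$. We show that
$$S'\setminus S\text{ infinite}\quad\Longrightarrow\quad T_{A(S')}\not\trianglelefteq T_{A(S)}.$$
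Two disjoint infinite sets then give an incomparable pair, and an almost disjoint family of size $2^{\aleph_0}$ gives the full theorem.

Write $A=A(S)$ and $A'=A(S')$. Apply Proposition 3 to $T_A$ with $\lambda=2^{\aleph_0}$. Let $K=\prod_{m\in A'}\{0,\dots,m-1\}$, and take $N\models T_{A'}$ in which every member of $K$ is the colour sequence of a vertex. By (a), it suffices to show that $N^I/U$ is not $\lambda^+$-saturated.

For $\eta\in K$, choose $v_\eta\in N^I$ with
$$\chi_m(v_\eta(i))=\begin{cases}0&\text{if }m\le\ell(i),\\ \eta(m)&\text{if }m>\ell(i).\end{cases}$$
If $\ell(i)>k$, any $k$ of the vertices $v_\eta(i)$ have a common neighbour, by $(E_k)$ with all $\gamma_m=1$. So by (b), the set $\{R(x,v_\eta/U):\eta\in K\}$ is finitely satisfiable in $N^I/U$. Suppose that $c/U$ realizes it. Then for every $\eta$,
$$X_\eta=\{i: N\models R(c(i),v_\eta(i))\}\in U.$$

By the Baire category theorem, for some $r$ the set $\{\eta:\rho(X_\eta)=r\}$ is dense in a nonempty basic open subset of $K$. This open set restricts only finitely many coordinates. Choose $n\in S'\setminus S$ so that $g=g_n$ exceeds $r+1$ and all these coordinates. Put $G=g_{n+1}$, so that $(g,G]\subseteq A'$. By density, each of the $t=G!/g!$ sequences $\sigma\in\prod_{g<m\le G}\{0,\dots,m-1\}$ extends to some $\eta_\sigma\in K$ with $\rho(X_{\eta_\sigma})=r$.

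Fix any $i$ with $\ell(i)\le r$. If $i\in X_{\eta_\sigma}$, then $\sigma(m)\ne\chi_m(c(i))$ for all $m\in(g,G]$. Hence the fraction of $\sigma$ with $i\in X_{\eta_\sigma}$ is at most
$$\prod_{g<m\le G}\Bigl(1-\frac1m\Bigr)=\frac gG\le (g!)^{1-g}<(g!)^{-r}.$$

On the other hand, $n,n+1\notin S$, so $A$ is disjoint from $(g,g_{n+2}]$. Since $rt\le G!\le g_{n+2}$, we have
$$\varepsilon_A(rt)\ge\frac12\prod_{3\le m\le g}\frac1m=\frac1{g!}.$$
By (c), the same fraction is therefore at least $(g!)^{-r}$ for some $i$ with $\ell(i)\le r$. This is a contradiction. ∎

## 4. The ultrafilter

Fix $A$, $M$ and $\lambda$ as in Proposition 3, and write $\varepsilon=\varepsilon_A$.

Given a filter $F$ on $I$, we write $[X]$ for the class of $X\subseteq I$ in the Boolean algebra $\mathcal P(I)/F$. Likewise, $[\psi]$ is the class of the set of indices at which a statement $\psi$ holds. A formula with parameters $v\in M^I$ is evaluated *at $i$* in $M$, with each $v$ replaced by $v(i)$.

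**Lemma 4.** *There is a regular filter $F$ on a set $I$ of size $\lambda$ such that $\mathcal B=\mathcal P(I)/F$ has the following property. For every set $Q$ of fewer than $2^\lambda$ nonzero elements of $\mathcal B$, there is $f:I\to\lambda$ with $a\wedge[f=\alpha]\ne0$ for all $a\in Q$ and $\alpha<\lambda$.*

*Proof.* Let $I$ be the set of pairs $(s,h)$ with $s\subseteq\lambda$ finite and $h:\mathcal P(s)\to\lambda$. For $Z\subseteq\lambda$, put $f_Z(s,h)=h(Z\cap s)$. A *box* is a set
$$\{i:f_{Z_1}(i)=\alpha_1,\ \dots,\ f_{Z_t}(i)=\alpha_t\},$$
where the $Z_j$ are distinct and each $\alpha_j<\lambda$.

The sets $\{(s,h):\alpha\in s\}$, for $\alpha<\lambda$, generate a regular filter. Each of its members meets every box, since the sets $Z_j\cap s$ are distinct once $s$ is large enough. Extend it to a filter $F$ that is maximal subject to each member meeting every box.

If $a=[X]\ne0$, then $I\setminus X\notin F$. By maximality, some box $D_a$ is disjoint from $Y\setminus X$ for some $Y\in F$. Thus $[D_a]\le a$.

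Since $|Q|<2^\lambda$, some $Z\subseteq\lambda$ is not used in defining any of the boxes $D_a$ with $a\in Q$. Then each $D_a\cap f_Z^{-1}(\alpha)$ is a box, so it is nonzero in $\mathcal B$. Take $f=f_Z$. ∎

Fix these $I$, $F$ and $\mathcal B$. Apply the lemma to $Q=\{1\}$ and compose with a surjection $\lambda\to\mathbb N$. This gives $\ell:I\to\mathbb N$ with $[\ell=n]\neq0$ for every $n\in\mathbb N$.

### Stages

Consider triples $(\mathcal C,J,\rho)$, where $\mathcal C$ is a subalgebra of $\mathcal B$ containing every $[\ell=n]$, $J$ is a proper ideal of $\mathcal C$, and $\rho:\mathcal C\setminus J\to\mathbb N$. A *point* of the triple is an ultrafilter of $\mathcal C$ disjoint from $J$. For $b\in\mathcal C\setminus J$, put
$$b^*=b\wedge[\ell\le\rho(b)].$$
The triple is a *stage* if the following holds.

> $(\star)$ For every $k$ and every list $b_1,\dots,b_t\in\mathcal C\setminus J$ (repetitions allowed) with $\sum_j\rho(b_j)\le k$, there is a random point $q$ such that $\Pr(b_j^*\in q)\ge\varepsilon(k)^{\rho(b_j)}$ for every $j$.

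A triple $(\mathcal C',J',\rho')$ *extends* $(\mathcal C,J,\rho)$ if $\mathcal C\subseteq\mathcal C'$, $J'\cap\mathcal C=J$ and $\rho\subseteq\rho'$. In that case every old point extends to a new point, because the filter it generates in $\mathcal C'$ is disjoint from $J'$. Each instance of $(\star)$ involves only finitely many elements, so **the union of a chain of stages is a stage**, and it extends each member of the chain.

We need two ways to extend a stage. The first adds arbitrary elements, and the second adds a realization of a type.

**Lemma 5.** *A stage $(\mathcal C,J,\rho)$ extends to a stage on any subalgebra $\mathcal C'$ with $\mathcal C\subseteq\mathcal C'\subseteq\mathcal B$.*

*Proof.* The ideal generated by $J$ in $\mathcal C'$ meets $\mathcal C$ in $J$. Extend it to an ideal $J'$ that is maximal with this property.

For $b\in\mathcal C'\setminus J'$, maximality gives $a\in\mathcal C\setminus J$ with $a\wedge\neg b\in J'$. Choose such an $a$, taking $a=b$ if $b\in\mathcal C$, and put $\rho'(b)=\rho(a)$. Every new point containing $a^*$ contains $b^*$. To obtain $(\star)$ for $b_1,\dots,b_t$, take a random old point for the corresponding $a_1,\dots,a_t$ and extend it to a new point. ∎

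Call a set $\Phi$ of basic formulas with parameters in $M^I$ *$q$-consistent* if $[\exists x\,\psi]\in q$ for every finite conjunction $\psi$ of members of $\Phi$.

**Lemma 6.** *Let $(\mathcal C,J,\rho)$ be a stage with $|\mathcal C|<2^\lambda$. Let $P\subseteq M^I$ have size at most $\lambda$, and suppose that $[\exists x\,\varphi]\in\mathcal C$ for every basic $\varphi$ over $P$. Then there are $c\in M^I$ and a stage extending the given one, on the algebra $\mathcal C'$ generated by $\mathcal C$ and the elements $[\varphi(c)]$ for these $\varphi$, such that:*

*(i) $[c=v]=0$ for every $v\in P$.*

*(ii) If $q$ is an old point and $\Phi$ is a $q$-consistent set of basic formulas over $P$, then $q$ extends to a new point containing $[\varphi(c)]$ for every $\varphi\in\Phi$.*

*Proof.* **The element $c$.** List the basic formulas over $P$ as $\theta_\alpha$ for $\alpha<\lambda$, allowing repetitions. Take $f$ from Lemma 4 for $Q=\mathcal C\setminus\{0\}$. Since $F$ is regular, there are finite sets $P_i\subseteq P$ with $\{i:v\in P_i\}\in F$ for every $v\in P$. Choose $c(i)\notin\{v(i):v\in P_i\}$ so that $c(i)$ satisfies $\theta_{f(i)}$ at $i$ whenever that formula is satisfiable at $i$. Then (i) holds.

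Let $J'$ be the ideal generated by $J$ in $\mathcal C'$. Then $J'\cap\mathcal C=J$, and every ultrafilter of $\mathcal C'$ extending an old point is a new point. In the situation of (ii), let $a\in q$ and let $\theta_\alpha$ be a finite conjunction of members of $\Phi$. By the choices of $c$ and $f$,
$$a\wedge[\theta_\alpha(c)]\ \ge\ a\wedge[\exists x\,\theta_\alpha]\wedge[f=\alpha]\ \ne\ 0.$$
This finite intersection property proves (ii).

**The function $\rho'$.** Basic formulas are closed under Boolean combinations, and $[\varphi(c)]\le[\exists x\,\varphi]$. So every $b\in\mathcal C'$ is a finite join of terms
$$a\wedge[\varphi(c)],\qquad a\in\mathcal C,\quad a\le[\exists x\,\varphi].$$
If $b\notin J'$, some term has $a\notin J$. Choose such a term, taking $a=b$ and $\varphi=\top$ if $b\in\mathcal C$, and put
$$\rho'(b)=\rho(a)+|\varphi|.$$
Then $\rho'$ extends $\rho$, and $b^*\ge a^*\wedge[\varphi(c)]$.

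**Verification of $(\star)$.** Suppose $\sum_j\rho'(b_j)\le k$, and let $a_j,\varphi_j$ be the choices made for $b_j$. First draw a random old point $q$, using $(\star)$ for $k$ and $a_1,\dots,a_t$.

Given $q$, choose an index $i$ such that, for every conjunction $\psi$ of a subset of $\{\varphi_1,\dots,\varphi_t\}$,
$$\psi\text{ is satisfiable at }i\iff[\exists x\,\psi]\in q.$$
Such an $i$ exists because finitely many members of $q$ have nonzero meet. In particular, each $\varphi_j$ with $a_j\in q$ is satisfiable at $i$. Apply Lemma 2 to these formulas, evaluated at $i$, to draw a random vertex $x$.

The set $\Phi$ of those $\varphi_j$ that $x$ satisfies at $i$ is $q$-consistent, by the choice of $i$. Use (ii) for this $\Phi$ to extend $q$ to a new point $q'$. For every $j$,
$$\Pr(b_j^*\in q')\ \ge\ \Pr(a_j^*\in q\text{ and }\varphi_j\in\Phi)\ \ge\ \varepsilon(k)^{\rho(a_j)}\,\varepsilon(k)^{|\varphi_j|}\ =\ \varepsilon(k)^{\rho'(b_j)}.$$
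This proves $(\star)$. ∎

### Proof of Proposition 3

Consider all triples $(b,P,\Phi)$, where $b\in\mathcal B$, $P\subseteq M^I$ has size at most $\lambda$, and $\Phi$ is a set of basic formulas over $P$. There are $2^\lambda$ of them, so list them as $(b_\xi,P_\xi,\Phi_\xi)$ for $\xi<2^\lambda$. We build a chain of stages $(\mathcal C_\xi,J_\xi,\rho_\xi)$ with $|\mathcal C_\xi|\le\lambda+|\xi|$, together with an increasing chain of points $q_\xi$.

*The start.* Let $\mathcal C_0$ be generated by the elements $[\ell=n]$, and let $J_0=\{0\}$. This algebra consists of the finite joins of these atoms and their complements. For $b\ne0$, let $\rho_0(b)$ be the least $n$ with $[\ell=n]\le b$. For $(\star)$, choose the point generated by $[\ell=n]$ with probability $2^{-n}$. This works because $\varepsilon(k)\le1/2$. Let $q_0$ be the point containing no $[\ell=n]$.

*Limit steps.* Take unions.

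*From $\xi$ to $\xi+1$.* Use Lemma 5 to add $b_\xi$ and all $[\exists x\,\varphi]$ with $\varphi$ basic over $P_\xi$. Extend $q_\xi$ to a point $q$ of the resulting stage. Then apply Lemma 6 to $P_\xi$, obtaining $c_\xi$ and the next stage. Extend $q$ to a point $q_{\xi+1}$. If $\Phi_\xi$ is $q$-consistent, use Lemma 6(ii) to ensure that $[\varphi(c_\xi)]\in q_{\xi+1}$ for all $\varphi\in\Phi_\xi$. This step adds at most $\lambda$ elements to the algebra.

The union of the whole chain is a stage $(\mathcal B,J,\rho)$, and $\bigcup_\xi q_\xi$ is a point of it. Put
$$U=\Bigl\{X\subseteq I:[X]\in\bigcup_\xi q_\xi\Bigr\},$$
and write $\rho(X)=\rho([X])$ for $X\in U$. The ultrafilter $U$ extends $F$, so it is regular. Property (b) holds by the choice of $q_0$.

For (c), apply $(\star)$ with $k=rt$. By averaging, some point contains $[X_j]\wedge[\ell\le r]$ for at least a fraction $\varepsilon(rt)^r$ of the indices $j$. These elements have nonzero meet, so the corresponding subsets of $I$ have a common member.

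For (a), let $p$ be a complete $1$-type over at most $\lambda$ elements of $M^I/U$, represented by a set $P\subseteq M^I$ of size at most $\lambda$. We may assume that $p$ contains $x\ne v/U$ for every $v\in P$, since otherwise it is already realized. Let $\Phi$ be the set of basic formulas over $P$ that belong to $p$ when read in the ultrapower, and choose $\xi$ with $(P_\xi,\Phi_\xi)=(P,\Phi)$.

The point $q$ used at step $\xi$ agrees with $U$ on its algebra, so $\Phi$ is $q$-consistent by Łoś's theorem. Hence $c_\xi/U$ satisfies $\Phi$. By Lemma 6(i), it differs from every $v/U$ with $v\in P$. By quantifier elimination, it realizes $p$. ∎
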